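# Optimal integrability of the errors in the energy identity for Yang–Mills–Higgs–Dirac fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which moduli of uniform integrability of the error terms guarantee the energy identity and the no-neck property for approximate Yang–Mills–Higgs–Dirac fields on a surface: the modulus must decay faster than every power of the logarithm. For bubble trees of depth one we find the exact thresholds, which differ for the two properties. The results are new even for approximate harmonic maps. In particular, for every β the energy identity can fail although the tension fields tend to zero in $L\log^\beta L$.

## 1. Results

Let $M$ be a closed Riemannian spin surface and $P\to M$ a principal bundle with compact group $G$. Let $G$ act isometrically on a closed Riemannian manifold $N$. The fields of the model of Jost, Keßler, Wu and Zhu [JKWZ] are a connection $A$, a section $\phi$ of $P\times_GN$, and a spinor $\psi$ with values in the vertical tangent bundle along $\phi$.

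We consider sequences of class $W^{1,2}\times W^{1,2}\times W^{1,4/3}$ with
$$\int_M|F_{A_k}|^2+|d_{A_k}\phi_k|^2+|\psi_k|^4\le\Lambda$$
that solve the Euler–Lagrange system of [JKWZ] up to errors:
$$D_{A_k}^*F_{A_k}+J_k=a_k,\qquad \tau^{\mathcal V}(\phi_k)-\tfrac12\mathcal R^{\mathcal V}(\phi_k,\psi_k)=b_k,\qquad \not D\psi_k=c_k. \tag{1}$$
Here $J_k$ is the matter current, and $|J_k|\le C(|d_{A_k}\phi_k|+|\psi_k|^2)$.

### Previous results

The main theorem of [JKWZ] gives the energy identity and the no-neck property when $(a_k,b_k,c_k)\to0$ in $L^2\times L^2\times L^4$. It rests on the theorem of Jost, Liu and Zhu [JLZ] for approximate Dirac-harmonic maps, which uses the same exponents.

More is known for maps without gauge field or spinor, where $b_k$ is the tension field.

* Both properties hold if $b_k$ is bounded in $L^2$ (Ding–Tian [DT], Qing–Tian [QT]), in $L^{6/5}$ (Li–Zhu [LZ2]), or in $L^p$ for some $p>1$ (Wang–Wei–Zhang [WWZ]). To my knowledge, the last is the weakest integrability assumption known for general targets.
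* C. Wang [W] proved the energy identity under a Morrey condition, which requires power decay on discs. That condition is not rearrangement invariant and is not comparable with ours.
* An $L^1$ bound is insufficient (Parker [P]).
* An $L\log L$ bound yields a bubble tree (X. Zhu [Z]). For round spheres it yields the energy identity, but not the no-neck property (Li–Zhu [LZ1]).

### Definitions

Put $\ell(s)=1+\log_+(1/s)$. A *modulus* is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. Asymptotic conditions on $\omega$ refer to $s\to0$. A sequence as above is an *$\omega$-sequence* if its errors tend to zero in $L^1$ and
$$\|a_k\|_{L^1(E)}+\|b_k\|_{L^1(E)}+\|c_k\|_{L^{4/3}(E)}\le\omega(|E|)\quad\text{for all measurable }E\subset M.$$
The norms used for $b_k$ and $c_k$ are the scale-invariant ones.

A *bubble tree* is a finite rooted tree with the following data. The root represents $M$ and has scale $r_k=1$. Each other vertex $v$ has centres $x_k^v$ and scales $r_k^v$ in a fixed trivializing isothermal chart. Its rescaled fields are $\phi_k(x^v_k+r_k^v\,\cdot)$ and $(r^v_k)^{1/2}\psi_k(x^v_k+r_k^v\,\cdot)$. We require:

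* **(T1)** If $w$ is a child of $v$, then $r_k^w/r_k^v\to0$, and $x_k^w$ converges in the coordinates of $v$ to a point $p_w$. Distinct children give distinct points.
* **(T2)** Away from these points the fields of $v$ converge in $W^{1,2}_{loc}\times L^4_{loc}$. The limit is $(\phi_\infty,\psi_\infty)$ at the root. At other vertices it is a possibly trivial Dirac-harmonic sphere $(u^v,\xi^v)$.
* **(T3)** In each neck $\mathcal N_k^w(R)=\{Rr_k^w<|x-x_k^w|<r_k^v/R\}$, the largest energy of an annulus $\{\rho<|x-x^w_k|<2\rho\}$ tends to $0$ as $k\to\infty$ and then $R\to\infty$.

By (T2) and (T3), every nontrivial bubble occurs at a vertex. The *depth* is the largest number of edges from the root to a leaf.

The *energy identity* is
$$\lim\int|d_{A_k}\phi_k|^2=\int|d_{A_\infty}\phi_\infty|^2+\sum_v\int|du^v|^2,\qquad \lim\int|\psi_k|^4=\int|\psi_\infty|^4+\sum_v\int|\xi^v|^4 .$$
The *no-neck property* means that the maps converge locally uniformly in (T2), and that their oscillation on each neck tends to $0$ as $k\to\infty$ and then $R\to\infty$. It implies that the union of the limit images is connected.

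### New results

**Theorem 1.** Consider an $\omega$-sequence with $\omega=O(1/\ell)$. After gauge transformations and passage to a subsequence, it converges weakly to a solution, $F_{A_k}\to F_{A_\infty}$ in $L^2$, and there is a bubble tree of depth at most $C(N)\Lambda$. For every bubble tree of depth $d\ge1$:

1. the energy identity holds if $\omega=o(\ell^{-6^{d-1}})$;
2. the no-neck property holds if $\omega=o(\ell^{-2\cdot6^{d-1}})$.

**Theorem 2.** There is a smooth metric on $N=S^2\times S^2$ with the following property. Let $M$, $d\ge1$ and a modulus $\omega$ be arbitrary, and take $G$ trivial and $\psi_k=0$.

1. If $\omega$ is not $o(\ell^{-2^{d-1}})$, there is an $\omega$-sequence of smooth maps with a bubble tree of depth $d$ for which the energy identity fails.
2. If $\omega$ is not $o(\ell^{-2^{d}})$, there is one for which the union of the limit images is disconnected.

Moreover, for every $\beta>0$ the energy identity fails for a sequence of smooth maps of bounded energy with $\int|\tau(\phi_k)|\log^\beta(2+|\tau(\phi_k)|)\to0$.

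Together the two theorems give a classification.

**Corollary 3.** For a modulus $\omega$, the following are equivalent.

* The energy identity holds for all $\omega$-sequences, for all $M,P,N$.
* The no-neck property holds for all of them.
* $\omega=O(\ell^{-\beta})$ for every $\beta$.

For trees of depth one, the energy identity always holds if and only if $\omega=o(\ell^{-1})$, and the no-neck property always holds if and only if $\omega=o(\ell^{-2})$.

Thus $L^2\times L^2\times L^4$ in [JKWZ] can be replaced by $L^p\times L^p\times L^q$ for any $p>1$, $q>4/3$. It even suffices that the errors tend to zero in $L^1$ while $|a_k|$, $|b_k|$ and $|c_k|^{4/3}$ stay bounded in the Orlicz class $L\exp((\log\log L)^2)$. For a fixed depth $d\ge2$ we do not determine the exact exponent; the theorems show that it grows exponentially with $d$.

The idea of approximating the Hopf differential by holomorphic functions comes from [WWZ]. We obtain such approximations by comparison with exact local solutions, at a distance linear in the scale-invariant norms of the errors. We combine this with a three-annulus argument in the spirit of [QT]. Geodesic necks also appear in the counterexamples of [P] and [LW]. The new mechanism in Theorem 2 is that each extra generation of bubbles squares the error needed to sustain such a neck.

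## 2. Preliminaries

### The local system

By Uhlenbeck's compactness theorem [U], an $L^2$ curvature bound on a closed surface gives a subsequence and gauges in which $A_k\rightharpoonup A_\infty$ in $W^{1,2}$.

In a trivializing isothermal chart, $\phi_k$ is a map $u_k$ into $N$. Give $\psi_k$ its usual conformal weight. The last two equations of (1) become the Euclidean Dirac-harmonic map equations with errors $f_k,h_k$. Up to fixed smooth factors, these differ from $b_k,c_k$ by terms bounded respectively by
$$C\big(|\nabla A_k|+|A_k|^2+|A_k||\nabla u_k|+|A_k||\psi_k|^2\big)\quad\text{and}\quad C|A_k||\psi_k|.$$
These terms are bounded in $L^{3/2}$ and $L^3$. Replace $\omega$ by $C(\omega(s)+s^{1/3})$, which does not affect the hypotheses of Theorem 1. Then $f=f_k$ and $h=h_k$ satisfy
$$\|f\|_{L^1(E)}+\|h\|_{L^{4/3}(E)}\le\omega(|E|). \tag{2}$$

Following Hélein [H], embed $N$ isometrically and totally geodesically in $(\mathbb R^K,\tilde g)$, with $\tilde g$ periodic. To do so, take a metric on a tubular neighbourhood that is invariant under reflection in the normal fibres, and extend it by a cutoff.

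A *pair* is any $U=(u,\psi)\in W^{1,2}\times W^{1,4/3}$ on a planar domain with values in $\mathbb R^K\times(\mathbb C^2\otimes\mathbb R^K)$. Its errors $f,h$ are defined by the Dirac-harmonic map system of $\tilde g$:
$$\Delta u=F(U)+f,\qquad \not\partial\psi=H(U)+h,$$
$$F(U)=\Gamma_1(u)(\nabla u,\nabla u)+\Gamma_2(u)(\psi,\psi,\nabla u),\qquad H(U)=\Gamma_3(u)(\nabla u,\psi).$$
The $\Gamma_i(u)$ are real multilinear forms, smooth and periodic in $u$. Define the scale-invariant quantities
$$\sigma(\Omega)=\|\nabla u\|_{L^2(\Omega)}+\|\psi\|_{L^4(\Omega)},\qquad m(\Omega)=\|f\|_{L^1(\Omega)}+\|h\|_{L^{4/3}(\Omega)}.$$

The Hopf differential, formed with the real inner products and the connection of $\tilde g$, is
$$T(U)=|u_x|^2-|u_y|^2-2i\langle u_x,u_y\rangle+\langle\psi,\partial_x\cdot\tilde\nabla_x\psi\rangle-i\langle\psi,\partial_x\cdot\tilde\nabla_y\psi\rangle\in L^1.$$
Its *defect* on a disc $B$, also scale invariant, is
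$$\mathcal D(B)=\sup\Big\{\Big|\int T(U)\,\bar\partial\varphi\Big|:\ \varphi\text{ is 1-Lipschitz and vanishes outside }B\Big\}.$$

### Results used

Write $D_r=\{|z|<r\}$. We use Wente's inequality $\|\nabla p\cdot\nabla^\perp q\|_{H^{-1}}\le C\|\nabla p\|_2\|\nabla q\|_2$ on discs, and the following facts.

**(F1)** Weakly Dirac-harmonic maps from a surface to a closed manifold are smooth [WX].

**(F2)** Smooth Dirac-harmonic maps have these properties [CJLW, Proposition 3.2 and §4]. The function $T$ is holomorphic. If $\sigma(D_2)$ is small, then $\|\nabla u\|_{C^0(D_1)}+\|\psi\|_{C^1(D_1)}\le C\sigma(D_2)$. Isolated singularities of finite energy are removable. Dirac-harmonic spheres of small energy are trivial.

**(F3)** Let $\Xi\in L^2(D_4,\mathfrak{so}(n)\otimes\mathbb R^2)$ have small norm. There are matrix fields $\mathsf A,\mathsf B$ with $\nabla\mathsf A-\mathsf A\Xi=\nabla^\perp\mathsf B$ and
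$$\|\nabla\mathsf A\|_2+\|\nabla\mathsf B\|_2+\|\operatorname{dist}(\mathsf A,SO(n))\|_\infty\le C\|\Xi\|_2$$
(Rivière [R]). Moreover, $W^{1,2}$ solutions of $\Delta w+\Xi\cdot\nabla w=g$ satisfy $\|w\|_{W^{2,4/3}(D_2)}\le C(\|g\|_{4/3}+\|w\|_1)$ (Sharp–Topping [ST, Theorem 1.1]).

### Logarithmic norms

On a bounded domain $\Omega$, set
$$[g]_{p,\beta}=\sup_{E\subset\Omega}\Big(\ell(|E|)^\beta\int_E|g|^p\Big)^{1/p},\qquad [g]_p=[g]_{p,1}.$$
These norms dominate $\|g\|_p$ and obey Hölder's inequality. By Vitali's theorem, a sequence that is bounded in $[\cdot]_p$ and converges in $L^1$ converges in $L^p$.

If (2) holds, a pair rescaled from a disc of radius $r\le1$ to $D_4$ satisfies
$$[f]_{1,\beta}+[h]_{4/3,\beta}\le2\sup_{s\le\pi r^2}\ell(s)^\beta\omega(s). \tag{3}$$

Given $s\le1$, cut $g$ at the level $s^{-1/16}[g]_{p,\beta}$. By Chebyshev's inequality the large part lives on a set of measure at most $s^{p/16}$. Hence $g=g'+g''$ with $|g'|\le|g|$ and
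$$\|g'\|_p^p\le C\ell(s)^{-\beta}[g]_{p,\beta}^p,\qquad\|g''\|_\infty\le s^{-1/16}[g]_{p,\beta}. \tag{4}$$

Let $Ig(x)=\int_\Omega|g(y)||x-y|^{-1}dy$. Let $\mathcal Gg$ and $\mathcal Kg$ be the convolutions of $g1_\Omega$ with the fundamental solutions of $\Delta$ and $\not\partial$. On $\Omega$ we have $|\mathcal Gg|+|\nabla\mathcal Gg|+|\mathcal Kg|\le CIg$.

**Lemma 4.** On $\Omega$,
$$\|Ig\|_2^2\le C\|g\|_1[g]_1,\qquad [Ig]_2\le C[g]_1,\qquad [Ig]_4\le C[g]_{4/3}.$$

*Proof.* We have
$$\|Ig\|_2^2\le C\iint|g(x)||g(y)|\,\ell(|x-y|)=C\|g\|_1^2+C\int_0^1\iint_{|x-y|<r}|g(x)||g(y)|\,\frac{dr}r.$$
Cut $g$ at the level $\|g\|_1/r$. The large part lives on a set of measure at most $r$. So the inner double integral is at most $\min(\|g\|_1,[g]_1/\ell(r))^2+2\pi r\|g\|_1^2$. Integration in $r$ proves the first inequality.

For the others, fix $E$ and use (4) with $s=\min(|E|,1)$. Estimate $Ig'$ by the first inequality or by $I:L^{4/3}\to L^4$, and estimate $Ig''$ in $L^\infty$. ∎

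## 3. Pairs of small energy

For a pair on $D_4$, write $\sigma=\sigma(D_4)$, $m=m(D_4)$ and $\delta_\beta=\sigma+[f]_{1,\beta}+[h]_{4/3,\beta}$.

**Lemma 5.** There is $\varepsilon_0>0$ such that the following hold for pairs with $\sigma\le\varepsilon_0$.

(a) Given splittings $f=f'+f''$ and $h=h'+h''$, on $D_2$ we have $|\nabla u|\le G_0+G_1$ and $|\psi|\le\Psi_0+\Psi_1$, where
$$\|G_1\|_2^2\le C\|f'\|_1[f']_1,\qquad\|\Psi_1\|_4\le C\|h'\|_{4/3},$$
$$\|G_0\|_4+\|\Psi_0\|_8\le C(\sigma+[f']_1+\|f''\|_\infty+\|h''\|_\infty).$$

(b) On $D_2$, $[\nabla u]_{2,\beta}+[\psi]_{4,\beta}\le C\delta_\beta$ for $\beta=1,2$.

(c) A family with $u$ and $\delta_1$ bounded is precompact in $W^{1,2}(D_1)\times L^4(D_1)$. If $\delta_2$ is bounded, the maps are equicontinuous on $D_1$, and $\operatorname{osc}_{D_1}u\le C(\delta_2+\delta_2^4)$.

*Proof.* (a) *The spinor.* Write $H(U)=\Theta\psi$ with $|\Theta|\le C|\nabla u|$. By the Hölder and Hardy–Littlewood–Sobolev inequalities, $\mathcal K\Theta$ has norm at most $1/2$ on both $L^4$ and $L^8$. For a cutoff $\chi$ equal to $1$ on $D_2$,
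$$\chi\psi=(1-\mathcal K\Theta)^{-1}\mathcal K(\chi h')+(1-\mathcal K\Theta)^{-1}\mathcal K(\chi h''+\nabla\chi\cdot\psi).$$
The two terms give $\Psi_1$ and $\Psi_0$.

*The map.* Let $\iota$ be an isometric embedding of the quotient torus of $(\mathbb R^K,\tilde g)$ into Euclidean space. Then $\hat u=\iota\circ u$ satisfies
$$\Delta\hat u+\Xi\cdot\nabla\hat u=d\iota(f),\qquad|\Xi|\le C(|\nabla u|+|\psi|^2),$$
with $\Xi$ antisymmetric. For the second fundamental form term this is Rivière's observation [R]. The spinor term has this form because curvature endomorphisms are skew.

We claim that $\Delta w+\Xi\cdot\nabla w=g$ has a solution with $\|\nabla w\|_2\le C\|Ig\|_2$. Take $\mathsf A,\mathsf B$ from (F3). For $\alpha\in H_0^1$, decompose $\mathsf A^{-1}\nabla\alpha=\nabla w+\nabla^\perp c$ with $c\in H_0^1$. Then
$$\operatorname{div}(\mathsf A\nabla w)-\nabla^\perp\mathsf B\cdot\nabla w=\Delta\alpha-\nabla\mathsf A\cdot\nabla^\perp c-\nabla^\perp\mathsf B\cdot\nabla w.$$
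By Wente's inequality, the last two terms have $H^{-1}$ norm at most $C\varepsilon_0\|\nabla\alpha\|_2$. The right side therefore defines an isomorphism $H^1_0\to H^{-1}$, and we choose $\alpha$ so that it equals $\mathsf Ag$. Since $|\varphi|\le CI(\nabla\varphi)$ for test functions, $\|\mathsf Ag\|_{H^{-1}}\le C\|Ig\|_2$. Multiplying the equation by $\mathsf A^{-1}\in W^{1,2}\cap L^\infty$ proves the claim.

Take $g=d\iota(f')$, $G_1=C|\nabla w|$ and $G_0=C|\nabla(\hat u-w)|$. Lemma 4 bounds $G_1$. The estimate in (F3), applied to $\hat u-w$ minus its mean, bounds $G_0$.

(b) Given $E\subset D_2$, split $f$ and $h$ by (4) with $s=\min(|E|,1)$. Part (a) gives
$$\int_E|\nabla u|^2\le C\delta_\beta^2(\ell(s)^{-\beta}+s^{3/8}),\qquad\int_E|\psi|^4\le C\delta_\beta^4(\ell(s)^{-3\beta}+s^{1/4}).$$

(c) Since $\Delta u$ and $\not\partial\psi$ are bounded in $L^1$, the fields $\nabla u$ and $\psi$ are precompact in $L^1(D_1)$. With (b), this proves the first assertion.

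Also by (b), $[\Delta u]_{1,2}\le C(\delta_2+\delta_2^4)$ on $D_2$. For $r\le1$,
$$\int_{|y-x|<r}|g(y)|\,\ell(|x-y|)\,dy\le C[g]_{1,2}/\ell(r).$$
Hence $\mathcal G\Delta u$ is bounded and equicontinuous, with bounds proportional to $[\Delta u]_{1,2}$. The remainder $u-\mathcal G\Delta u$ is harmonic, and the other assertions follow. ∎

**Lemma 6 (comparison).** There is $\varepsilon_1>0$ such that, if $\delta_1\le\varepsilon_1$, there is a smooth Dirac-harmonic pair $V=(v,\xi)$ on $D_2$ satisfying, on $D_1$,
$$\|u-v\|_{W^{1,1}}+\|\nabla(u-v)\|_2^2+\|\psi-\xi\|_{W^{1,4/3}}\le Cm, \tag{5}$$
$$\|\nabla v\|_{C^0}+\|\xi\|_{C^1}\le C(\sigma+\sqrt m). \tag{6}$$
Moreover, $\|T(U)-T(V)\|_{L^1(D_1)}\le Cm$, and hence $\mathcal D(D_1)\le Cm$.

*Proof.* Write $\delta=\delta_1$ and work on $D_2$.

*Existence.* For $W=(w,\zeta)$ put
$$g_1=f+F(U)-F(U-W),\qquad g_2=h+H(U)-H(U-W),\qquad\Phi(W)=(\mathcal Gg_1,\mathcal Kg_2).$$
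Let $\mathcal C$ be the closed convex subset of $W^{1,2}\times L^4$ defined by $[w]_2+[\nabla w]_2+[\zeta]_4\le C_1\delta$. On $\mathcal C$, Lemma 5(b) gives
$$[g_1]_1+[g_2]_{4/3}\le\delta+C(C_1)\delta^2\le2\delta.$$
By Lemma 4, $\Phi(\mathcal C)\subset\mathcal C$ if we choose $C_1$ large and then $\varepsilon_1$ small.

The map $W\mapsto(g_1,g_2)$ is continuous into $L^1$, and $\mathcal G,\nabla\mathcal G,\mathcal K$ are compact on $L^1$. By Vitali's theorem, $\Phi$ is continuous and compact on $\mathcal C$. Schauder's theorem gives a fixed point $W$. The pair $V=U-W$ has zero errors, so it is smooth by (F1).

*The linear estimate.* Let $y=\|g_1\|_1+\|g_2\|_{4/3}$. Standard potential estimates and Lemma 4 give
$$\|w\|_8+\|\nabla w\|_{8/5}+\|\zeta\|_{W^{1,4/3}}\le Cy,\qquad\|\nabla w\|_2^2\le C\delta y.$$
Lemma 5(a) with $f''=h''=0$ gives
$$\|G_0\|_4+\|\Psi_0\|_8\le C\delta,\qquad \|G_1\|_2^2\le C\delta m,\qquad \|\Psi_1\|_4\le Cm.$$
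Put $w_*=\min(|w|,1)$ and
$$Y=w_*|\nabla u|^2+|\nabla w||\nabla u|+|\nabla w|^2,\qquad Z=(w_*|\nabla u|+|\nabla w|)|\psi|+|\nabla v||\zeta|.$$
Then $|g_1-f|\le CY+C(|\psi|+|\xi|)Z$ and $|g_2-h|\le CZ$. By Hölder's inequality,
$$\|Y\|_1\le C\big(\|w\|_2\|G_0\|_4^2+\|\nabla w\|_{4/3}\|G_0\|_4+\|G_1\|_2^2+\|\nabla w\|_2^2\big),$$
$$\|Z\|_{4/3}\le\big(\|w\|_8\|\nabla u\|_2+\|\nabla w\|_{8/5}\big)\|\Psi_0\|_8+C\delta\big(\|\Psi_1\|_4+\|\zeta\|_4\big).$$
Both right sides are at most $C\delta(y+m)$. Thus $y\le m+C\delta(y+m)$, so $y\le3m$. This proves (5), and (6) follows from (F2).

Finally, expand $T(V+W)$ on $D_1$ using (6):
$$|T(U)-T(V)|\le C\big(|w|+|\nabla w|+|\nabla w|^2+|\zeta|+|\zeta|^4+|\nabla\zeta|+|\zeta||\nabla\zeta|\big).$$
The integral of the right side is at most $Cm$, and $T(V)$ is holomorphic. ∎

## 4. The neck estimate

Put $t=-\log|z|$, $B_j=D_{e^{-j}}$ and $Q_j=B_j\setminus B_{j+1}$. Write $\sigma_j=\sigma(Q_j)$ and $\mathcal D_j=\mathcal D(B_j)$.

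**Proposition 7.** Let $\beta\ge1$ and $\omega=o(\ell^{-\beta})$. There are an integer $L\ge2$, positive constants $\varepsilon,\eta_0,a_0,C$, and a function $\nu(j)=o(j^{-\beta})$ with the following property. Let $a\ge a_0$ and $b\ge a+3$ be integers. Let $U$ be a pair on $B_{a-L-1}$ satisfying (2) and
$$\bar\sigma:=\max_{a-L-1\le j\le b+L+1}\sigma_j\le\varepsilon.$$

(a) For $p=2$, and also for $p=1$ if $\beta\ge2$,
$$\sum_{j=a}^b\sigma_j^p\le C\Big(\bar\sigma^p+a^{-1/8}+b\,\big(\mathcal D_b+\nu(b)\big)^{p/2}\Big).$$

(b) If $\eta:=\mathcal D_b+\nu(a)\le\eta_0$, then $\mathcal D_{a+2}\le C\eta^{1/6}$.

*Proof.* We choose $L$ first, then $\varepsilon$, then $a_0$ and $\eta_0$. By (3), we may assume that the rescaled errors on all subdiscs satisfy $[f]_1+[h]_{4/3}\le\varepsilon$. Set
$$\kappa=\tfrac25,\qquad m_j=m(B_{j-L-1}\setminus B_{j+L+2}),\qquad\mu_j=j^{1/4-\beta},\qquad s_j=\max_{|i-j|\le2}\sigma_i+\sqrt{m_j}.$$
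By bounded overlap and Hölder's inequality, $\sum_{n\le i<2n}m_i\le Cn^{1/4}\omega(Ce^{-2n})$. Therefore
$$\sum_{i\ge j}m_i\le C\mu_j. \tag{7}$$
Since $m_j\le\omega(Ce^{-2j})$, we can choose $\nu(j)=o(j^{-\beta})$, independently of $U$ and $a$, such that
$$\mu_j^3+\sup_{i\ge j}m_i+\sum_{a\le i\le j}e^{-\kappa(j-i)}m_i\le\nu(j).$$

**Step 1. Patching the Hopf differentials.** Cover each $Q_j$, $a\le j\le b$, by a bounded number of discs of radius $e^{-j}/100$ centred in $Q_j$. Choose a subordinate partition of unity $\theta_\alpha$ with $|\nabla\theta_\alpha|\le C/|z|$. Lemma 6, applied on the fourfold dilates, gives exact solutions $V_\alpha$.

Put $T=T(U)$ and $\tilde T=\sum\theta_\alpha T(V_\alpha)$. Then $\|T-\tilde T\|_{L^1(Q_j)}\le Cm_j$, and
$$\bar\partial\tilde T=\sum_{\alpha,\alpha'}\theta_{\alpha'}\,\bar\partial\theta_\alpha\,\big(T(V_\alpha)-T(V_{\alpha'})\big).$$
Each term of $T(V)$ is at least quadratic in $(\nabla v,\xi,\nabla\xi)$. By (5) and (6), the differences in this sum have $L^1$ norm at most $Cm_js_j$ on the overlaps meeting $Q_j$. Hence $\|z\bar\partial\tilde T\|_{L^1(Q_j)}\le Cm_js_j$. For Lipschitz $\varphi$ vanishing outside $Q_a\cup\dots\cup Q_b$, integration by parts gives
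$$\Big|\int T\bar\partial\varphi\Big|\le C\sum_{i=a}^bm_i\Big(\|\bar\partial\varphi\|_{L^\infty(Q_i)}+s_i\,e^i\|\varphi\|_{L^\infty(Q_i)}\Big). \tag{8}$$

Let $\chi_j=\min(1,(t-j)_+)$, and define the Pohozaev quantities
$$P_j=\int T\,\bar\partial(z\chi_j)=-\frac12\int_{Q_j}z^2T\,dt\,d\theta,\qquad\pi_j=|P_j|+m_j.$$
We have $|P_b|\le C\mathcal D_b$. Apply (8) to $\varphi=z(\chi_j-\chi_b)$, for which $\bar\partial\varphi$ vanishes outside $Q_j\cup Q_b$. This gives
$$\pi_j\le C\Big(\mathcal D_b+m_b+m_j+\sum_{i=j}^bm_is_i\Big). \tag{9}$$

**Step 2. A three-annulus inequality.** We claim that, for $a\le j\le b$,
$$\sigma_j\le\tfrac12e^{-\kappa L}S+C\sqrt{\pi_j},\qquad S=\max_{|i-j|\le L}\sigma_i. \tag{10}$$
Rescale $Q_j$ to $Q_0$ and work on $\Omega=\bigcup_{|i|\le L}Q_i$. In proving (10), only constants written $C_L$ depend on $L$.

The equations give $\|\Delta u\|_1+\|\not\partial\psi\|_{4/3}\le C_LS^2+m_j$. Lemma 5(b) gives $[\Delta u]_1\le C_L\varepsilon$. Put $w=\mathcal G\Delta u$ and $\zeta=\mathcal K\not\partial\psi$. By Lemma 4 and the Calderón–Zygmund inequality,
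$$\|\nabla w\|_2+\|\zeta\|_4+\|\nabla\zeta\|_{4/3}\le\varrho:=C_L(\sqrt\varepsilon\,S+\sqrt{m_j}).$$

The function $\partial_\theta(u-w)$ is harmonic and has zero mean on circles. By Fourier expansion, its $L^2(Q_0)$ norm is at most $Ce^{-L}(S+\varrho)$.

The components of $\psi-\zeta$ are holomorphic or antiholomorphic. On the middle circles of $Q_{\pm L}$ they are bounded by $C|z|^{-1/2}(S+\varrho)$. Cauchy's formula then gives $\|\psi-\zeta\|_{C^1(Q_0)}\le Ce^{-L/2}(S+\varrho)$. Thus, on $Q_0$,
$$X:=\|u_\theta\|_2+\|\psi\|_4+\|\nabla\psi\|_{4/3}\le Ce^{-L/2}S+C\varrho.$$

The map part of $\operatorname{Re}(z^2T)$ is $|u_t|_{\tilde g}^2-|u_\theta|_{\tilde g}^2$. Hence $\|u_t\|_{L^2(Q_0)}^2\le C(|P_j|+X^2)$, and
$$\sigma_j\le(Ce^{-L/2}+C_L\sqrt\varepsilon)S+C_L\sqrt{\pi_j}.$$
Since $\kappa<1/2$, choosing $L$ large and then $\varepsilon$ small proves (10).

Fix $j$ and maximize $e^{-\kappa|i-j|}\sigma_i$ over $a-L\le i\le b+L$. If the maximum is attained in $[a,b]$, apply (10) there and absorb its first term. Otherwise use $\sigma_i\le\bar\sigma$. We obtain, for $a\le j\le b$,
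$$s_j\le C\bar\sigma\big(e^{-\kappa(j-a)}+e^{-\kappa(b-j)}\big)+C\max_{a\le i\le b}e^{-\kappa|i-j|}\sqrt{\pi_i}. \tag{11}$$

**Step 3. Proof of (a).** The $s_i$ are bounded, so (7) and (9) give $\pi_j\le C(\mathcal D_b+\mu_j)$. By (11),
$$s_j\le C\Big(\bar\sigma e^{-\kappa(j-a)}+\bar\sigma e^{-\kappa(b-j)}+\sqrt{\mathcal D_b}+\sqrt{\mu_j}\Big). \tag{12}$$
Insert this into (9) and use $\mu_j\sqrt{\mathcal D_b}\le\mathcal D_b+\mu_j^2$. This gives
$$\pi_j\le C\Big(\mathcal D_b+\nu(b)+m_j+\mu_j^{3/2}+\mu_ae^{-\kappa(j-a)}\Big).$$
By (11), $\sum\sigma_j^p\le C\bar\sigma^p+C\sum\pi_j^{p/2}$.

For $p=2$, conclude using (7) and $\mu_j^{3/2}\le j^{-9/8}$. For $p=1$ and $\beta\ge2$, use $\mu_j^{3/4}\le j^{-21/16}$ and
$$\sum_{n\le j<2n}\sqrt{m_j}\le C\sqrt{n\mu_n}\le Cn^{-3/8}.$$

**Step 4. Proof of (b).** Let $\varphi$ be 1-Lipschitz and vanish outside $B_{a+2}$. Then $|\varphi(0)|\le e^{-a}$. The function $\varphi_0=\varphi-\varphi(0)\chi_{a+2}$ is $C$-Lipschitz and satisfies $|\varphi_0|\le C|z|$. So $\chi_b\varphi_0$ is also $C$-Lipschitz.

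Use the definition of $\mathcal D_b$ for $\chi_b\varphi_0$, and (7) and (8) for $(1-\chi_b)\varphi_0$. This gives
$$\mathcal D_{a+2}\le C(\mathcal D_b+\mu_a+|\mathcal F|),\qquad\mathcal F=e^{-a}\int T\,\bar\partial\chi_{a+2}.$$
Since $\mu_a\le\eta^{1/3}$, it remains to prove $|\mathcal F|\le C\eta^{1/6}$.

*Short necks: $e^{b-a}\le\eta^{-5/6}$.* Write $\chi_{a+2}=\chi_b+(\chi_{a+2}-\chi_b)$. By (8),
$$|\mathcal F|\le Ce^{b-a}\mathcal D_b+C\sum_{i=a}^be^{i-a}m_i\le Ce^{b-a}\eta\le C\eta^{1/6}.$$

*Long necks: $e^{b-a}>\eta^{-5/6}$.* Here we cut off the inner part of $U$. Let $j=a+\lfloor\frac5{12}\log\frac1\eta\rfloor$, so that $j\ge a+3$ if $\eta_0$ is small. By (12),
$$\sigma_i\le C(\varepsilon e^{-\kappa(i-a)}+\eta^{1/6})\quad(a\le i\le j),\qquad\sigma_j\le C\eta^{1/6}.$$
Let $\bar u$ be the mean of $u$ on $Q_j$. Let $\vartheta$ be a standard smooth cutoff equal to $1$ outside $B_j$ and to $0$ on $B_{j+1}$. Set
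$$U^\sharp=(\bar u+\vartheta(u-\bar u),\ \vartheta\psi).$$
Its errors $f^\sharp,h^\sharp$ equal $f,h$ outside $B_j$ and vanish on $B_{j+1}$. On $Q_j$, rescaled to unit size, put $Y=|\nabla u|+|u-\bar u|$. Then
$$|f^\sharp|\le|f|+C(Y+Y^2+|\psi|^4),\qquad|h^\sharp|\le|h|+C|\psi|(1+Y).$$
By the Sobolev–Poincaré inequality and Lemma 5(b), on this annulus
$$\|f^\sharp\|_1+\|h^\sharp\|_{4/3}\le C\eta^{1/6},\qquad[f^\sharp]_1+[h^\sharp]_{4/3}\le C\varepsilon.$$

Now rescale $B_a$ to $D_4$ instead. For subsets $E$ of the annulus this increases $\ell(|E|)$ by at most $2(j-a)$. So the rescaled $U^\sharp$ satisfies
$$\delta_1\le C\varepsilon+C\eta^{1/6}\log(1/\eta)\le\varepsilon_1,\qquad m\le C\eta^{1/6}.$$
We have $T(U^\sharp)=T$ on $Q_{a+2}$, and $B_{a+2}\subset\frac14B_a$. Lemma 6 applied to $U^\sharp$ therefore gives $|\mathcal F|\le C\eta^{1/6}$. ∎

## 5. Proof of Theorem 1

**The connection.** In dimension two, the first equation of (1) gives locally
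$$|\nabla(*F_{A_k})|\le C(|A_k||F_{A_k}|+|J_k|+|a_k|).$$
The right side is bounded in $[\cdot]_1$. Thus $*F_{A_k}$ is locally precompact in $L^1$ and, by Lemma 4, locally bounded in $[\cdot]_2$. Hence $F_{A_k}\to F_{A_\infty}$ in $L^2$. Since $A_k\to A_\infty$ in every $L^p$ with $p<\infty$, the difference between $d_{A_k}\phi_k$ and $du_k$ contributes nothing to bubbles or necks.

**Existence of a tree.** This is the standard construction (compare [P, WWZ]). Fix $\varepsilon_*>0$ below the energy thresholds of Lemma 5 and (F2). Pass to a subsequence along which the measures $(|\nabla u_k|^2+|\psi_k|^4)\,dx$ converge.

By (3) and Lemma 5(c), the fields converge strongly away from the finitely many atoms of mass at least $\varepsilon_*$. The limit is a weak solution, because points have zero capacity. It is smooth after a gauge transformation by the regularity theorem of [JKWZ].

Let $p$ be such an atom, of mass $\mathsf m$. Choose a closed disc $B$ centred at $p$ with limit mass less than $\mathsf m+\varepsilon_*/4$. Let $B(x_k,r_k)\subset B$ be a smallest disc of energy $\mathsf m-\varepsilon_*/2$. Then $r_k\to0$ and $x_k\to p$. For large $k$, the set $B\setminus B(x_k,r_k)$ has energy less than $\varepsilon_*$.

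Make $(x_k,r_k)$ a child, rescale, and repeat. By minimality, the new atoms have mass at most $\mathsf m-\varepsilon_*/2$. So the process ends after at most $C(N)\Lambda$ generations.

The rescaled errors tend locally to zero by (2). Hence the limits are Dirac-harmonic spheres by (F1) and (F2). If (T3) failed, rescaling at an intermediate radius would produce a nontrivial Dirac-harmonic sphere of energy at most $\varepsilon_*$, contradicting (F2).

**The defect.** Now take any bubble tree, and suppose $\omega=o(\ell^{-\beta})$ with $\beta\ge1$. For the neck between $v$ and its child $w$, centre the coordinates at $x_k^w$ and put
$$a=\lfloor\log(R/r_k^v)\rfloor,\qquad b=\lfloor\log(1/(Rr_k^w))\rfloor.$$
The annuli $Q_a,\dots,Q_b$ cover $\mathcal N_k^w(R)$. By (T3), Proposition 7 applies when $R$ and then $k$ are large.

We claim that, if a non-root vertex $v$ has at most $n$ generations of descendants, then for each fixed $R'$,
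$$\mathcal D\big(B(x_k^v,R'r_k^v)\big)=o\big(\ell(r_k^v)^{-\beta/6^n}\big). \tag{13}$$
We argue by induction on $n$, in the coordinates of $v$.

By (T2) and (3), every point other than the $p_w$ has a fixed small neighbourhood on which Lemma 6 applies for large $k$. There the defect is at most $C\omega(C(r_k^v)^2)=o(\ell(r_k^v)^{-\beta})$.

For a child $w$, fix a large $R$. The induction hypothesis and $r_k^w\le r_k^v$ give $\mathcal D_b+\nu(a)=o(\ell(r_k^v)^{-\beta/6^{n-1}})$. Proposition 7(b) then gives the bound in (13) on $B_{a+2}$, which contains a fixed disc about $p_w$.

A finite partition of unity on $\overline{D_{R'}}$, independent of $k$, now proves (13).

**Conclusion.** In a tree of depth $d$, (13) shows that on every neck, for fixed $R$,
$$\mathcal D_b+\nu(b)=o(b^{-\beta/6^{d-1}})\qquad(k\to\infty).$$

If $\beta=6^{d-1}$, Proposition 7(a) with $p=2$ and (T3) give $\sum_{j=a}^b\sigma_j^2\to0$ as $k\to\infty$ and then $R\to\infty$. Together with (T2), this is the energy identity.

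If $\beta=2\cdot6^{d-1}$, the case $p=1$ gives $\sum_{j=a}^b\sigma_j\to0$. The means of $u_k$ on $Q_j$ and $Q_{j+1}$ differ by at most $C(\sigma_j+\sigma_{j+1})$. By (3) and Lemma 5(c), $\max_j\operatorname{osc}_{Q_j}u_k\to0$, and the convergence in (T2) is locally uniform. This is the no-neck property. ∎

## 6. Proof of Theorem 2

The notation in this section is independent of §§2–5. Constants may depend on $d$.

### The target

Let $\Sigma=\mathbb C\cup\{\infty\}$ and $p_i=10\,i\in\mathbb R$ for $i=0,1,2,3$. Choose a smooth conformal metric $g_0$ on $\Sigma$ that is Euclidean on the discs $O_i=\{|y-p_i|<4\}$. Choose smooth functions $\alpha,q\ge0$ on $\Sigma$ such that $\alpha\not\equiv0$, and such that $\alpha=0$ and $q=|y-p_i|^2$ on each $O_i$. Give $N=\Sigma\times\Sigma$ the metric
$$\big(1+\alpha(y)q(y')\big)g_0(y)+\big(1+\alpha(y')q(y)\big)g_0(y').$$
Each $O_i\times O_j$ is Euclidean. Each of the spheres $\Sigma\times\{p_i\}$ and $\{p_i\}\times\Sigma$ has a neighbourhood isometric to
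$$N_0=\Sigma\times D_4,\qquad(1+\alpha(y)|s|^2)g_0(y)+|ds|^2.$$
The reflection $s\mapsto-s$ is an isometry of $N_0$. Hence $\iota=(\mathrm{id},0):(\Sigma,g_0)\to N_0$ is totally geodesic.

### A bubble with three logarithmic ends

Let $\lambda(z)$ be radial and smooth for $z\ne0$, equal to $\log|z|$ for $|z|\le1$ and to $0$ for $|z|\ge2$. Away from the origin, $\Delta\lambda=-\rho$, where $\rho$ is smooth, radial, supported in $\{1\le|z|\le2\}$, and has integral $2\pi$. Let $\lambda_i,\rho_i$ be the translates to $p_i$.

**Lemma 8.** Mark any three of the points $p_i$, and let $i$ range over them. For small $x=(x_i)$ and $n=(n_i)$ in $\mathbb C^3$, there are a smooth map $V=(y,s):\Sigma\to N_0$ and $t=(t_i)\in\mathbb C^3$ such that
$$\tau(V)=\sum_i\rho_i\cdot(t_i,n_i),\qquad y(p_i)=p_i+x_i.$$
Here $(t_i,n_i)$ is a constant vector in the Euclidean chart $O_i\times D_4$. The pair $(V,t)\in C^{2,1/2}\times\mathbb C^3$ depends smoothly on $(x,n)$, equals $(\iota,0)$ at the origin, and satisfies
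$$\|s\|_\infty\le C_0\max|n_i|,\qquad\max|t_i|\le C_0\max|n_i|^2.$$

*Proof.* The linearization in $(V,t)$ at $(\iota,0)$ is
$$(X,s,t)\mapsto\Big(\mathcal JX-\sum\rho_it_i,\ \ \Delta_{g_0}s-2\alpha s,\ \ (X(p_i))_i\Big),$$
where $\mathcal J$ is the Jacobi operator of the identity of $\Sigma$. This operator is Fredholm of index zero between the Hölder spaces.

The second variation of energy at the identity is a positive multiple of $\int|\bar\partial X|^2$. So $\ker\mathcal J$ consists of the holomorphic vector fields. Evaluation at the three marked points identifies this kernel with $\mathbb C^3$.

Suppose $(X,s,t)$ lies in the kernel of the linearization. Pair the first component with a holomorphic vector field $Y$. The mean value property gives $\sum\langle t_i,Y(p_i)\rangle=0$, so $t=0$. Then $X$ is holomorphic with three zeros, so $X=0$. Finally $s=0$, since $\alpha\ge0$ and $\alpha\not\equiv0$. The implicit function theorem therefore applies.

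For $n=0$ the solution is a Möbius map with $s=0$ and $t=0$. By uniqueness and the reflection symmetry, $t$ is even in $n$. The two estimates follow. ∎

Put $\hat V=V+\sum\lambda_i\cdot(t_i,n_i)$, adding in the Euclidean charts. This map is defined wherever the added term is small, and there it is exactly harmonic. In the domain coordinate $z$ centred at $p_i$, and the target chart centred at $(p_i,0)$,
$$\hat V=(x_i,s_i)+(t_i,n_i)\log|z|+O(|z|),\qquad s_i:=s(p_i). \tag{14}$$
The remainder is a uniformly bounded harmonic function on $|z|<1$ that vanishes at $0$.

### Matching along a binary tree

Take the full binary tree with levels $1,\dots,d$. We assign to each vertex one of the above spheres, with one outer and two inner marked points.

The top vertex gets $\Sigma\times\{p_3\}$, with outer point $p_0$ and inner points $p_1,p_2$. Suppose a vertex has sphere $\Sigma\times\{p\}$ and an inner point $p'$. The corresponding child gets $\{p'\}\times\Sigma$, with outer point $p$ and inner points $\{p_1,p_2,p_3\}\setminus\{p\}$. The same rule applies with the factors exchanged. Thus parent and child meet in a Euclidean chart, with their tangential and normal directions interchanged.

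Let $\epsilon>0$ be small and put $r=\epsilon^{2^d}$. Apply Lemma 8 at every vertex. At the outer point of the top vertex prescribe $(x_i,n_i)=(0,\epsilon)$. At the inner points of the leaves prescribe $(x_i,n_i)=(0,0)$.

Every other marked point $e$ is paired, through an edge, with a marked point $e'$ of an adjacent vertex. Identify their domain coordinates by $zz'=r^2$. The constant and logarithmic terms in (14) agree provided that, for both orderings of each pair,
$$n_e=-t_{e'},\qquad x_e=s_{e'}+2n_{e'}\log r. \tag{15}$$

Put $\epsilon_1=\epsilon$ and $\epsilon_{l+1}=C_0\epsilon_l^2$. Consider the compact convex set of parameters with $|x_e|\le\sqrt\epsilon$ everywhere and $|n_e|\le\epsilon_l$ at level $l$. For small $\epsilon$, the right sides of (15) map this set continuously into itself. Indeed, if $e$ has level $l$, then $|t_{e'}|\le C_0\epsilon_{l\pm1}^2\le\epsilon_l$, and
$$|s_{e'}+2n_{e'}\log r|\le C\epsilon|\log\epsilon|\le\sqrt\epsilon.$$
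Brouwer's theorem solves (15).

On $r\le|z|\le2r$, the two harmonic maps now differ by $O(r)$ in the scale-invariant $C^2$ norm. They stay in the Euclidean chart because $\epsilon|\log r|\to0$. Interpolating with a cutoff produces tension of $L^1$ norm $O(r)$.

At the inner points of the leaves, omit the terms $\lambda_i\cdot(t_i,0)$ from $\hat V$. The map is then smooth there. Its tension is $\rho_i\cdot(t_i,0)$, of $L^1$ norm $O(\epsilon_d^2)=O(\epsilon^{2^d})$.

All the identifications are Möbius maps. We therefore obtain a smooth map on a large disc in the coordinate $\zeta=1/z$ of the top vertex, where $z$ is centred at $p_0$.

### The outer neck

By (14), for $1\le|\zeta|\le2/r$ the map has the form
$$\mathbf c+\mathbf v\log|\zeta|+O(1/|\zeta|),\qquad\mathbf v=(O(\epsilon^2),-\epsilon),$$
where $\mathbf c\to(p_0,p_3)$ as $\epsilon\to0$. Cut off the last term on $1/r\le|\zeta|\le2/r$. This again costs $O(r)$ in $L^1$. Continue the map as $\gamma(\log|\zeta|)$, where $\gamma$ is the geodesic of $N$ with $\gamma(0)=\mathbf c$ and $\gamma'(0)=\mathbf v$. This continuation is harmonic.

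Let $T\to\infty$. For a fixed $c\in(0,1)$, take
$$\epsilon=cT^{-1/2}\ \text{ in case 1},\qquad\epsilon=cT^{-1}\ \text{ in case 2}.$$
In an isothermal unit disc of $M$ with coordinate $x$, put $\zeta=e^Tx$. On $1/4\le|x|\le1/2$, replace $\log|x|$ in $\gamma(T+\log|x|)$ by a fixed smooth interpolation to $0$. Extend by the constant $\gamma(T)$.

The resulting smooth map $\phi_T:M\to N$ has tension $\tau'+\tau''$, where $\tau''$ comes from the last interpolation. For large $T$,
$$\|\tau'\|_1\le C\epsilon^{2^d},\qquad\|\tau'\|_\infty\le e^{2T}\epsilon^{-C}\le e^{3T},\qquad\|\tau''\|_\infty\le C\epsilon, \tag{16}$$
with $C$ independent of $c$. The middle bound holds because the tension is bounded at the scale of each piece, and all these scales are at least $e^{-T}\epsilon^{C}$.

Along a subsequence, $\phi_T$ converges away from $x=0$ to the constant $\lim\gamma(T)$. At the scales $e^{-T}r^{2(l-1)}$, $1\le l\le d$, it converges to conformal parametrizations of the $2^d-1$ assigned spheres.

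On an inner neck, the gradient in cylindrical coordinates is $O(\epsilon+|z|+|z'|)$. On the outer neck it is $O(\epsilon+1/|\zeta|)$. So these data form a bubble tree of depth $d$. The inner necks carry no energy in the limit, because $\epsilon^2|\log r|\to0$. Consequently
$$\int_M|d\phi_T|^2=\sum_v\int|du^v|^2+2\pi\epsilon^2T+o(1).$$

In case 1, the energy identity fails by $2\pi c^2$. In case 2, the limit on $M$ is the constant $(p_0,p_3-c)$. This point lies on none of the bubbles, so the union of the limit images is disconnected.

### The modulus

Let $\beta=2^{d-1}$ in case 1 and $\beta=2^d$ in case 2, so that $\epsilon^{2^d}=c^{2^d}T^{-\beta}$. By hypothesis there are $c_0>0$ and $T_k\to\infty$ such that $S_k=e^{-4T_k}$ satisfies $\omega(S_k)\ge c_0T_k^{-\beta}$.

Choose $c$ small and take $T=T_k$. For large $k$, (16) and the concavity of $\omega$ give
$$\int_E|\tau'|\le\min\big(Cc^{2^d}T_k^{-\beta},\,e^{3T_k}|E|\big)\le\tfrac12\omega(S_k)\min(1,|E|/S_k)\le\tfrac12\omega(|E|).$$
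Concavity also gives $\int_E|\tau''|\le C\epsilon|E|\le\frac12\omega(|E|)$. Thus $(\phi_{T_k})$ is an $\omega$-sequence.

Finally, given any $\beta>0$, use case 1 with $2^{d-1}>\beta$. By (16),
$$\int|\tau(\phi_T)|\log^\beta(2+|\tau(\phi_T)|)\le C\big(T^{\beta-2^{d-1}}+\epsilon\big)\to0.$$
This completes the proof. ∎

For $d=1$, case 1 gives a sequence with a single bubble and tension bounded in $L\log L$ for which the energy identity fails. So the theorem of [LZ1] for round spheres does not extend to general targets.
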